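\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\rr}{\mathbb{R}}

\numberwithin{equation}{section}

\begin{document}

\title[Dividing the disk into three regions]{A short proof of the
least-perimeter theorem for three regions in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ca\~nete and Ritor\'e that the
standard graph is the only shortest way to divide a disk into three regions
of prescribed areas. The proof uses neither the second variation nor a list
of competing configurations.
\end{abstract}

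\maketitle

\section*{Introduction}

A froth confined in a vessel tends to make its walls as small as the volumes
of its cells allow. One of the simplest models in which the walls meet both
each other and the vessel is a disk divided into three regions of given areas.

A.~Ca\~nete and M.~Ritor\'e \cite{CR} proved that the shortest such division
is unique up to isometries and is given by a \emph{standard graph}: three
circular arcs or segments which leave an interior point at $120$ degrees, have
curvatures adding up to zero, and end perpendicularly on the boundary circle
(Figure~\ref{fig:standard}). The purpose of this paper is to give a simpler
proof of their theorem.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.7]
\draw (0,0) circle (1);
\draw[thick] (-1,0) -- (0.25,0);
\draw[thick] (0.25,0) arc (150:128.21:2.165);
\draw[thick] (0.25,0) arc (210:231.79:2.165);
\draw[dashed] (0.25,0) arc (150:177.8:2.165);
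\node at (0.7,0) {$S_1$};
\node at (-0.1,0.5) {$S_2$};
\node at (-0.45,-0.45) {$S_3$};
\end{tikzpicture}
\caption{A standard graph. When prolonged, the edge between $S_1$ and $S_2$
cuts off a cap which contains $S_1$}
\label{fig:standard}
\end{figure}

By the work of F.~Almgren \cite{A} and F.~Morgan \cite{Mo}, minimizers exist
and are made of circular arcs. The difficulty is that a region may have
several components. In \cite{CR}, the second variation is used to bound the
number of components of the region of largest pressure. This leaves ten
configurations, and nine of them are then excluded by means of M\"obius
deformations, nodal domains of Jacobi functions, and rearrangements of chains
of quadrilaterals.

The same difficulty had to be overcome by J.~Foisy et al.\ \cite{F} for the
planar double bubble, by W.~Wichiramala \cite{Wi} for the planar triple
bubble, and by M.~Hutchings et al.\ \cite{HMRR} for the double bubble in
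$\rr^3$. E.~Milman and J.~Neeman \cite{MN1}, \cite{MN2} settled the Gaussian
multi-bubble conjecture and several cases of the Euclidean and spherical ones.
Recent preprints, among them those of Z.~Wang \cite{Wa} and C.~Lu et al.\
\cite{Lu}, give proofs of the latter conjectures in full. All these theorems
concern spaces without boundary, and for the disk we know of no proof other
than the original one.

Our argument runs as follows. Let $J(a)$ be the length of the standard graph
with areas $a=(a_1,a_2,a_3)$, and let $g(x)$ be the least length needed to cut
off area $x$ from the disk. We minimize length minus $J$ among \emph{all}
partitions, with no constraint on the areas. The inclusion shown in
Figure~\ref{fig:standard} implies that transferring area $\alpha$ from the
$i$-th region to another one lowers $J$ by less than $g(a_i)-g(a_i-\alpha)$.
On the other hand, giving a component of area $\alpha$ to a suitable neighbour
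saves length at least $g(\alpha)/2$. If $\alpha\le a_i/2$, the saving exceeds
the decrease in $J$. Hence all three regions are connected, and it is then
easy to see that the partition is standard.

Letting all areas compete, by measuring each competitor against the
conjectured minimum, is G.~Lawlor's method of \emph{unification} \cite{L1},
\cite{L2}. He works with the quotient instead of the difference. In \cite{L1}
he uses it to compare the curvatures of a minimizer with the standard ones,
and also to exclude very small components by merging them with a neighbour. A
comparison with the model profile is likewise the basis of \cite{MN1}.
Estimating the size of a component by giving it to one of the other regions
goes back to Hutchings \cite{H}. What we add is the estimate of
Lemma~\ref{le:transfer}, and the observation that it excludes every component
having at most half the area of its region.

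The paper has five sections. In Section~\ref{sec:prelim} we describe the
standard graphs and state the three general facts on which we rely:
compactness for sets of finite perimeter, interior regularity, and the
isoperimetric inequality for one set in the disk. No result of \cite{CR} is
used, and regularity at the boundary is not assumed. We prove connectedness in
Section~\ref{sec:connected} and identify the resulting configuration in
Section~\ref{sec:config}. The theorem is stated and proved in
Section~\ref{sec:theorem}, and Section~\ref{sec:final} comments on the scope
of the method.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
Let $D$ be the open unit disk in $\rr^2=\mathbb{C}$. For a measurable set
$E\subset D$, we write $|E|$ for its area and $P(E)$ for its perimeter
relative to $D$, so that $\ptl D$ is not counted. A \emph{partition} is a
triple $R=(R_1,R_2,R_3)$ of sets of finite perimeter, called \emph{regions},
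which are disjoint and cover $D$ up to null sets. Regions may be disconnected
or empty. The length and the area vector of $R$ are
\[
L(R)=\frac12\sum_{i=1}^3P(R_i),\qquad A(R)=(|R_1|,|R_2|,|R_3|).
\]
Thus $A(R)$ lies in the closure of the open triangle
$\Delta=\{a\in(0,\pi)^3: a_1+a_2+a_3=\pi\}$. When the letters $i,j,k$ appear
together, they denote distinct indices. A partition is \emph{standard} if its
regions are the three pieces into which a standard graph divides $D$. Lines
are regarded as circles, and segments as circular arcs.

\subsection{Compactness and regularity}
A sequence of partitions of bounded length has a subsequence converging in
$L^1$ to a partition. Under this convergence $A$ is continuous and $L$ is
lower semicontinuous \cite[Chapter~12]{Ma}.

The following regularity theorem goes back to \cite{A} and \cite{Mo}. For
partitions of an open subset of the plane it can be found in
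\cite[Theorem~4.1]{NPT}.

\begin{theorem}[Interior regularity]
\label{th:reg}
Let $R$ have least length among the partitions with area vector $a\in\Delta$.
After a change on null sets, the regions are open and
$C=D\setminus\bigcup_iR_i$ is a graph, locally finite in $D$. Its edges are
circular arcs, each separating two different regions, and they meet in threes
at $120$ degrees.
\end{theorem}

By a \emph{vertex} we always mean a triple point in $D$. Each vertex touches
all three regions. An \emph{edge} is a component of $C$ minus the vertices, so
it is either a whole circle or an arc each of whose ends is a vertex or a
point of $\ptl D$. We write $C_{ij}$ for the union of the edges between $R_i$
and $R_j$, $N_{ij}$ for its unit normal pointing into $R_i$, and $h_{ij}$ for
its curvature with respect to $N_{ij}$.

\subsection{Variational formulae}
Consider a partition bounded by a graph of this kind. Let $X$ be a smooth
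vector field on $\overline D$, tangent to $\ptl D$, whose support meets only
finitely many edges. Along a deformation with initial velocity $X$,
\begin{equation}
\label{eq:first}
\frac{dA_i}{dt}=-\sum_{j\ne i}\int_{C_{ij}}X\cdot N_{ij},\qquad
\frac{dL}{dt}=-\sum_{i<j}\int_{C_{ij}}h_{ij}\,X\cdot N_{ij}
+\sum_qX(q)\cdot\nu(q).
\end{equation}
Here $q$ runs over the ends of edges on $\ptl D$, and $\nu(q)$ is the outward
unit tangent of the edge. The vertices contribute nothing because of the $120$
degree condition. If $h_{ij}=p_i-p_j$ for some constants $p_i$, called
\emph{pressures}, then \eqref{eq:first} gives
\begin{equation}
\label{eq:pressure}
\frac{dL}{dt}=\sum_ip_i\,\frac{dA_i}{dt}+\sum_qX(q)\cdot\nu(q).
\end{equation}

\subsection{Some properties of caps}
A \emph{cap} is either of the two pieces into which $D$ is cut by a circular
arc orthogonal to $\ptl D$. The cap whose boundary contains
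$\{(\cos s,\sin s):|s|\le\theta\}$ and no other point of $\ptl D$ is cut off
by an arc of curvature $\cot\theta$ with respect to the inner normal. These
arcs foliate $D$ as $\theta$ runs over $(0,\pi)$. So for each $x\in(0,\pi)$
there is exactly one cap of area $x$ up to rotations, and its relative
perimeter $g(x)$ is a smooth function of $x$. It extends continuously by
$g(0)=g(\pi)=0$, and $g(\pi-x)=g(x)$. The classical isoperimetric inequality
in the disk (\cite{BS}, \cite[\S18.1]{BZ}) says that
\begin{equation}
\label{eq:iso}
P(E)\ge g(|E|)\qquad\text{for every measurable }E\subset D.
\end{equation}

\begin{lemma}
\label{le:g}
The derivative $g'(x)$ is the curvature of the arc bounding a cap of area $x$,
and is strictly decreasing. Moreover, $g(tx)\ge\sqrt t\,g(x)$ for $0<t<1$ and
$0<x<\pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:pressure} we have $g'(x)=\cot\theta$, and $\theta$ increases with
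$x$. For the last assertion we show that $g(x)/\sqrt x$ is nonincreasing, that
is, $2xg'(x)\le g(x)$. This is clear if $g'(x)\le0$. Otherwise the cap is the
intersection of $D$ with a disk of radius $r=1/g'(x)$. The radii of this disk
through the ends of the arc are tangent to $\ptl D$. Hence the cap lies in the
circular sector spanned by the arc, and $x\le rg(x)/2$.
\end{proof}

\subsection{Standard partitions}
We parametrize the standard partitions by M\"obius transformations, as is
usual for standard bubbles; compare \cite{Mon}, \cite{MN2} and
\cite[\S3]{CR}. Let $e_1,e_2,e_3$ be the vertices of an equilateral triangle
of side $1$ centered at $0$. The sets
\[
Y_i=\{z\in\mathbb{C}: z\cdot e_i>z\cdot e_j\text{ for both }j\ne i\}
\]
are sectors of angle $120$ degrees. The unit normal to the ray $Y_{ij}$
between $Y_i$ and $Y_j$, pointing into $Y_i$, is $e_i-e_j$. For $w\in D$
define a partition $S^w$ by
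\[
S^w_i=\varphi_w(Y_i\cap D),\qquad\text{where}\quad
\varphi_w(z)=\frac{z+w}{1+\bar wz},\quad
|\varphi_w'(z)|=\frac{1-|w|^2}{|1+\bar wz|^2}.
\]

A conformal map $\varphi$ takes a line with unit normal $n$ to a curve of
curvature $\ptl_n(1/|\varphi'|)$. So the edges of $S^w$ have curvatures
$h_{ij}=p_i-p_j$, where $p_i=2\,w\cdot e_i/(1-|w|^2)$. As $\varphi_w$
preserves $D$, circles and angles, $S^w$ is standard. Conversely, if a
standard graph has vertex $v$, then $\varphi_v^{-1}$ takes its edges to arcs
from $0$ orthogonal to $\ptl D$, that is, to three radii at $120$ degrees.
Since $\varphi_v\circ\rho=\rho\circ\varphi_{\rho^{-1}(v)}$ for $\rho\in O(2)$,
every standard partition is the image of some $S^w$ under an isometry of the
disk.

\begin{proposition}
\label{prop:J}
For each $a\in\Delta$ there is a standard partition $S(a)$ with area vector
$a$, unique up to isometries of the disk. Its length $J(a)$ is smooth on
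$\Delta$, and
\begin{equation}
\label{eq:dJ}
dJ=\sum_ip_i\,da_i,
\end{equation}
where the $p_i$ are the pressures of $S(a)$. The function $J$ extends
continuously to $\overline\Delta$, with $J(a)=g(a_j)=g(a_k)$ when $a_i=0$.
\end{proposition}

\begin{proof}
We show that $\Phi(w)=A(S^w)$ is a diffeomorphism from $D$ onto $\Delta$. Fix
$w\in D$ and $\xi\in\mathbb{C}$, and put $w(t)=\varphi_{t\xi}(w)$ for small
$t$. Then $\varphi_{w(t)}$ and $\varphi_w\circ\varphi_{t\xi}$ are
automorphisms of $D$ with the same zero, so they differ by a rotation. The
initial velocity of $\varphi_{t\xi}$ is $\xi-\bar\xi z^2$, whose normal
component on $Y_{ij}$ is $(1+|z|^2)\,\xi\cdot(e_i-e_j)$. Hence the derivative
of $\Phi_i(w(t))$ at $t=0$ is
\[
\dot a_i=-\sum_{j\ne i}m_{ij}\,\xi\cdot(e_i-e_j),\qquad
m_{ij}=\int_{Y_{ij}\cap D}(1+|z|^2)\,|\varphi_w'|^2>0.
\]
For $\xi\ne0$ we get
$\sum_i(\xi\cdot e_i)\,\dot a_i=-\sum_{i<j}m_{ij}\,(\xi\cdot(e_i-e_j))^2<0$.
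So the linear map $\xi\mapsto\dot a$ has rank two, and $\Phi$ is a local
diffeomorphism.

Now let $w$ tend to a point $w_0\in\ptl D$. One of the closed sectors, say
$\overline{Y_1}$, does not contain $-w_0$. Then $\varphi_w'\to0$ uniformly on
$\overline{Y_1}\cap\overline D$, so that
\begin{equation}
\label{eq:collapse}
|S_1^w|\to0,\qquad P(S^w_1)\to0.
\end{equation}
In particular $\Phi:D\to\Delta$ is proper. It is therefore a covering map, and
a diffeomorphism because $\Delta$ is simply connected. This gives existence,
uniqueness and smoothness, and \eqref{eq:dJ} follows from
\eqref{eq:pressure}.

Finally, take a sequence with $\Phi(w)\to a\in\ptl\Delta$. After passing to a
subsequence and relabelling, we may assume \eqref{eq:collapse}, so that
$a_1=0$. The edge between $S_2^w$ and $S_3^w$, when prolonged, bounds a cap
which contains $S^w_2$ and misses $S^w_3$. Its area $x$ tends to $a_2$, and
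\[
g(|S_2^w|)\le P(S_2^w)\le L(S^w)\le P(S^w_1)+g(x).
\]
Hence $L(S^w)\to g(a_2)$.
\end{proof}

\section{Connectedness of the regions}
\label{sec:connected}

\begin{lemma}
\label{le:transfer}
Let $a\in\Delta$ and $0<\alpha\le a_i$. Let $a'$ be obtained from $a$ by
subtracting $\alpha$ from $a_i$ and adding it to $a_j$. Then
\begin{equation}
\label{eq:transfer}
J(a)-J(a')<g(a_i)-g(a_i-\alpha).
\end{equation}
In particular, taking $\alpha=a_i$, we have $J(a)<g(a_i)+g(a_k)$.
\end{lemma}

\begin{proof}
In any standard partition $S$, the prolongation of the edge between $S_i$ and
$S_j$ bounds a cap which contains $S_i$ and has area $x>|S_i|$. Indeed, for
$S=S^w$ this cap is the image under $\varphi_w$ of a half-disk containing
$Y_i\cap D$. By Lemma~\ref{le:g},
\[
p_i-p_j=h_{ij}=g'(x)<g'(|S_i|).
\]
Now integrate \eqref{eq:dJ} along the segment from $a'$ to $a$.
\end{proof}

For an arbitrary partition $R$, define
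\[
F(R)=L(R)-J(A(R)).
\]
We call $R$ \emph{extremal} if its three areas are positive and
$F(R)\le F(R')$ for every partition $R'$, whatever the areas of $R'$. Since
$F$ vanishes on standard partitions, an extremal partition has $F(R)\le0$. It
also has least length for its own areas, so we may and do take it in the form
given by Theorem~\ref{th:reg}.

\begin{proposition}
\label{prop:connected}
The three regions of an extremal partition are connected.
\end{proposition}

\begin{proof}
Let $R$ be extremal and $a=A(R)$. If $R_i$ is not connected, it has a
component $\Om$ of area $\alpha=ta_i$ with $0<t\le1/2$. By \eqref{eq:iso},
$\Om$ shares edges of total length $\ell\ge g(\alpha)/2$ with one of the other
two regions, say $R_j$. Remove $\Om$ from $R_i$ and add it to $R_j$. The new
partition has length $L(R)-\ell$, and its area vector is the vector $a'$ of
Lemma~\ref{le:transfer}. As $F$ cannot decrease,
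\[
\tfrac12\,g(ta_i)\le\ell\le J(a)-J(a')<g(a_i)-g((1-t)a_i).
\]
By Lemma~\ref{le:g} this implies $\frac12\sqrt t<1-\sqrt{1-t}$. But both $1$
and $\sqrt{1-t}$ are at least $\sqrt t$, so
\[
1-\sqrt{1-t}=\frac{t}{1+\sqrt{1-t}}\le\frac{\sqrt t}{2},
\]
a contradiction.
\end{proof}

\section{Configurations with connected regions}
\label{sec:config}

Throughout this section $R$ is an extremal partition, $C$ is its graph,
$a=A(R)$, and the $p_i$ are the pressures of the \emph{standard} partition
$S(a)$. The derivative of $F$ vanishes for every vector field supported near
an interior point of an edge. By \eqref{eq:first} and \eqref{eq:dJ}, this
means that
\begin{equation}
\label{eq:same}
h_{ij}=p_i-p_j\quad\text{on }C_{ij}.
\end{equation}
So $R$ has the same curvatures as $S(a)$, as well as the same areas. Note also
that, by Proposition~\ref{prop:connected}, whenever a curve contained in $C$
cuts $D$ in two, each region lies entirely on one side of it.

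\begin{lemma}
\label{le:vertex}
Every edge of $C$ has an end at a vertex.
\end{lemma}

\begin{proof}
Otherwise some edge $\gamma\subset C_{ij}$ is a whole circle or has both ends
on $\ptl D$. It cuts $D$ in two, with $R_i$ on one side and $R_j$ on the
other. We may assume that $R_k$ is on the same side as $R_j$. Then $C_{ik}$ is
empty, and \eqref{eq:iso} and Lemma~\ref{le:transfer} give
\[
L(R)=P(R_i)+P(R_k)\ge g(a_i)+g(a_k)>J(a).
\]
This contradicts $F(R)\le0$.
\end{proof}

\begin{lemma}
\label{le:lens}
The three edges leaving a vertex $v$ end at three different points of
$\overline D\setminus\{v\}$.
\end{lemma}

\begin{proof}
No edge returns to $v$, since the three edges at $v$ separate different pairs
of regions. Suppose that two of them, say $\gamma_{12}\subset C_{12}$ and
$\gamma_{13}\subset C_{13}$, end at the same point. They then enclose a domain
$U\subset D$.

Write $S(a)=S^w$, and extend it to the partition of the Riemann sphere with
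regions $T_i=\varphi_w(Y_i)$. Its three edges are circular arcs from $w$ to
$\varphi_w(\infty)$, and $a_i<|T_i|\le\infty$. Move $T$ by an isometry of the
plane so that $w$ goes to $v$, and its edges leave $v$ in the same directions
as the edges of $R$ with the same labels. By \eqref{eq:same}, corresponding
edges lie on the same circle. Two of these circles meet only at the two
vertices of $T$. So $\gamma_{12}$ and $\gamma_{13}$ are whole edges of $T$,
and $\ptl U=\ptl T_1$.

It follows that $U$ is either $T_1$ or, up to a null set, $T_2\cup T_3$.
Looking near $v$, we see that in the first case $U$ contains $R_1$ and misses
$R_2$ and $R_3$, so that $a_1=|U|=|T_1|$. In the second case $U$ contains
$R_2$ and $R_3$ and misses $R_1$, so that $a_2+a_3=|T_2|+|T_3|$. Both
equalities contradict $|T_i|>a_i$.
\end{proof}

\begin{proposition}
\label{prop:standard}
Every extremal partition is standard.
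\end{proposition}

\begin{proof}
By Lemma~\ref{le:vertex} there is a vertex $v$. There cannot be three
vertices: inside each of the three connected regions we could join a point to
all of them by disjoint arcs, and so embed the complete bipartite graph
$K_{3,3}$ in the plane.

Hence, by Lemma~\ref{le:lens}, at least two of the edges leaving $v$ end on
$\ptl D$, say those in $C_{12}$ and $C_{13}$. Together with $v$ they form a
curve which cuts $D$ in two and separates $R_1$ from $R_2$ and $R_3$. Every
vertex touches all three regions, so it lies on this curve. Thus $v$ is the
only vertex. By Lemmas~\ref{le:vertex} and~\ref{le:lens}, $C$ consists of
three arcs joining $v$ to three different points of $\ptl D$.

Let $q$ be one of these points, and let $X$ be tangent to $\ptl D$ and
supported near $q$, with $X(q)\ne0$. By \eqref{eq:pressure}, \eqref{eq:dJ} and
\eqref{eq:same}, we have $0=dF/dt=X(q)\cdot\nu(q)$. So the arcs are orthogonal
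to $\ptl D$. Their curvatures add up to zero by \eqref{eq:same}, and $C$ is a
standard graph.
\end{proof}

\section{Proof of the theorem}
\label{sec:theorem}

\begin{theorem}[Ca\~nete and Ritor\'e]
\label{th:main}
Let $a_1,a_2,a_3$ be positive numbers with sum $\pi$. Up to isometries of the
disk and null sets, the standard partition $S(a)$ is the unique partition of
least length with these areas. In particular, its graph is, up to isometries,
the unique shortest graph dividing the disk into three regions, connected or
not, of areas $a_1,a_2,a_3$.
\end{theorem}

\begin{proof}
Since $J$ is continuous on $\overline\Delta$, compactness and lower
semicontinuity show that $F$ attains its minimum over all partitions at some
$R$. If a region of $R$ is null, then $F(R)\ge0$ by \eqref{eq:iso} and the
boundary values of $J$. Otherwise $R$ is extremal, hence standard by
Proposition~\ref{prop:standard}, and $F(R)=0$. In both cases $F\ge0$ on all
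partitions, which says that $S(a)$ has least length for its areas.

Any other partition with area vector $a$ and length $J(a)$ has $F=0$. It is
therefore extremal, hence standard, and it is congruent to $S(a)$ by
Proposition~\ref{prop:J}.

Finally, the length of a graph dividing the disk is at least the length $L$ of
the partition it determines. So a shortest graph for the areas $a$ has length
$J(a)$ and determines a standard partition. It then contains the corresponding
standard graph and, having the same length, has no further edges.
\end{proof}

\section{Final remarks}
\label{sec:final}

Theorem~\ref{th:main} identifies $J$ with the isoperimetric profile of the
disk for three regions. The profile is thus smooth on $\Delta$ and satisfies
\eqref{eq:transfer}. Minimizing $F$ instead of $L$ is what allowed us to use
this inequality before knowing it for the profile.

The proof of Proposition~\ref{prop:connected} rests on the inequality
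$\frac12\sqrt t+\sqrt{1-t}\ge1$, which holds exactly for $0\le t\le16/25$.
Both the dimension and the number of regions matter here. In a
three-dimensional ball the exponent $1/2$ becomes $2/3$, and the inequality
fails at $t=1/2$. For four regions in the disk the factor $\frac12$ becomes
$\frac13$, and the range shrinks to $t\le9/25$. A comparison function
satisfying \eqref{eq:transfer} would then allow at most two components in each
region of an extremal partition. Further arguments would be needed to reach
the conjectures for four or more regions stated in \cite[\S5]{CR}.

\end{document}
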